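\documentclass{amsart}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Plank covers and depth-two circuits]{Linear lower bounds for plank covers of the cube and for depth-two circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Covering the $n$-cube by hyperplanes whose normals have full support requires $\Omega(n)$ hyperplanes.
We prove the same bound for planks that are as wide as the coefficients of their normals.
We then show that a depth-two threshold circuit or ReLU network for parity needs $\Omega(n)$ gates and $\Omega(n^2)$ wires.
All of these bounds are tight.
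The top weights of the circuit are arbitrary.
The bottom weights must satisfy one condition, which allows both power-law and exponentially growing weights.
\end{abstract}

\maketitle

\section{Introduction}

A plank is a set of the form
\[ P=\{z\in\R^n : |\langle z,v\rangle-\mu|\le\tau\}, \qquad \tau>0. \]
We call $\tau$ its radius, and we say that the variable $j$ is {\em large} in $P$ if $|v_j|\ge\tau$.
A plank in which all variables are large contains an $O(n^{-1/2})$ fraction of $\{\pm1\}^n$~\cite{erdos}.
{\em How many such planks does it take to cover the cube?}

For hyperplanes, questions of this type yield to algebra.
A lemma of Linial and Radhakrishnan~\cite{LR} implies that a skew cover has at least $n/2$ hyperplanes (see~\cite{SXess}).
Sauermann and Xu~\cite{SXnon} obtained the same bound whenever the hyperplanes through each vertex together involve all variables.
For essential covers, the $\Omega(\sqrt n)$ bound of~\cite{LR} was improved in~\cite{YYess,ABM,SXess}.
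Saxton~\cite{saxton} reduced a linear bound to a statement on permanents, which was recently proved by Wu and Yang~\cite{WY}.

The algebraic arguments need a product of linear forms to vanish exactly.
They do not apply to planks, or to the problem of slicing all edges of the cube.
For slicing, a linear lower bound is conjectured.
O'Neil~\cite{oneil} proved $\Omega(\sqrt n)$, and the sequence of works~\cite{YYslice,klein,SXslice,xie} led to the $\Omega(n/\log n)$ bound of Wang and Zhang~\cite{WZ}.
This gives $\Omega(n/\log n)$ for the question above as well.
Our first result answers it up to a constant.

\begin{theorem}\label{thm:planks}
For every $k$ planks in $\R^n$, there is a vertex $x\in\{\pm1\}^n$ so that at most $20k$ variables are large in some plank that contains $x$.
\end{theorem}

In particular, if the planks cover the cube and each has at least $s$ large variables, then $k\ge s/20$.
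No upper bound on the coefficients is assumed.

A main motivation for the slicing problem is the complexity of parity in threshold circuits~\cite{PS,YYslice}.
That application does not really need one edge that all hyperplanes miss.
A face in which each hyperplane misses {\em its own} direction is enough.
Our main result finds such a face, under the following condition.

The {\em scale} of a real number $a\ne0$ is $\lfloor\log_2|a|\rfloor$.
Rank the entries of $v\in\R^n$ from $1$ to $n$ in order of decreasing absolute value, breaking ties arbitrarily.

\begin{definition}
Let $A\ge1$ be an integer and $v\in\R^n$.
A scale is {\em crowded} if at least $n^{1-1/A}$ entries of $v$ have this scale.
The vector $v$ is {\em $A$-tame} if for every integer $1\le s\le n/A$, the entries whose rank is between $s$ and $n/A$ occupy at most $(n/s)^A$ crowded scales.
\end{definition}

Write $v^*_s$ for the absolute value of the entry of rank $s$.
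The following vectors are $A$-tame for some $A$ that does not depend on $n$.
\begin{enumerate}[({T}1)]
\item Vectors with a bounded number of scales, however far apart.
\item Vectors with $v^*_s\le 2^{(n/s)^\beta}v^*_{\lfloor\epsilon n\rfloor}$ for all $s\le\epsilon n$, for fixed $\beta,\epsilon>0$.
These include all power laws $v^*_s=s^{-\alpha}$.
\item Vectors with fewer than $n^{1-\gamma}$ entries in each scale, for fixed $\gamma>0$.
These include the exponential weights of decision lists and of the comparison function.
\end{enumerate}
Tameness ignores the signs and the order of the entries, and it imposes no relation between different vectors.

\begin{theorem}\label{thm:face}
For all integers $A,q\ge1$ there is $c>0$ so that the following holds for large $n$.
Let $g_1,\ldots,g_k$ be the indicators of $k\le cn$ open or closed halfspaces with $A$-tame normals, and let $j_0\in[n]$.
Then there is a face of the cube of dimension at least $q$, in which $j_0$ is a free variable, on which each $g_i$ is independent of at least $q$ of the free variables.
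\end{theorem}

We do not prove the slicing conjecture, and we could not remove tameness from Theorem~\ref{thm:face}.
A typical vector that we cannot handle takes each of the values $2,4,\ldots,2^m$ on $n/m$ coordinates, where $m\to\infty$ and $m=n^{o(1)}$.

Here is the idea.
The argument of~\cite{LR} multiplies the linear forms $\ell$ that define the hyperplanes.
We replace each form by the planar vector $(1,\ell/\tau)$, and take the tensor product.
The result is a polynomial of low degree that never vanishes.
Its direction turns sharply along every edge that starts in a plank and flips a large variable.
A polynomial of low degree cannot turn along many edges, when vertices are weighted by its squared length.

This detects a hyperplane at one scale, and the price is one unit of degree.
Detecting all scales is too expensive.
So we choose a few directions of the face first, and the polynomial second.
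A halfspace then needs to be detected only below the scale of these directions, which costs a constant on average.
The other directions are chosen last.
They also take care of the scales that are not crowded.

Several ingredients have precedents.
Theorem~\ref{thm:planks} is a robust form of the theorem in~\cite{SXnon}.
The bound on total influence in terms of degree is standard~\cite{odonnell}.
The vectors $(1,\ell/\tau)$ appear, with $\tau$ ranging over all scales, in Aaronson's post-selection algorithm for majority~\cite{aaronson}.
They play a role similar to that of rational approximation in~\cite{PS}.
Anti-concentration for vectors with many scales was used in~\cite{YYslice,YYess}.

\subsection{Applications}
The main application is to circuits and networks with one hidden layer.
Fix a function $\sigma:\R\to\R$ that is piecewise polynomial with finitely many pieces.
Examples are the step function and the ReLU function $\max\{z,0\}$.
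A depth-two $\sigma$-circuit is a function
\[ f(x)=w_0+\langle v_0,x\rangle+\sum_{i\ge1} w_i\,\sigma(\langle v_i,x\rangle-\mu_i). \]
It computes parity if $f(x)\prod_jx_j>0$ for all $x\in\{\pm1\}^n$.
Gate $i\ge1$ reads the variable $j$ if $v_{ij}\ne0$, and each such pair is a wire.
For the step function, these are the depth-two threshold circuits, with direct wires from the inputs to the output allowed.

Paturi and Saks~\cite{PS} proved that threshold circuits of depth two with small integer weights need $\Omega(n^2/\log^2n)$ wires for parity.
For arbitrary weights, the slicing bound of~\cite{WZ} and a reduction from~\cite{PS} give $\Omega(n/\log n)$ gates and $\Omega(n^2/\log n)$ wires.

\begin{corollary}\label{cor:circuits}
For every $\sigma$ and $A$ there is $c>0$ so that the following holds for large $n$.
If a depth-two $\sigma$-circuit computes parity and $v_1,v_2,\ldots$ are $A$-tame, then every variable is read by at least $cn$ gates.
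In particular, there are at least $cn$ gates and $cn^2$ wires.
\end{corollary}

The weights $w_i$ are arbitrary real numbers.
The bounds are tight for the step function and for ReLU, since $O(n)$ gates with $v_i=(1,\ldots,1)$ compute parity.

\begin{proof}
Write $\sigma$ as a polynomial plus finitely many polynomials multiplied by indicators of rays.
Choose $q\ge2$ larger than all of their degrees.
Suppose that $j_0$ is read by fewer than $cn$ gates.
Each of these gates gives a bounded number of halfspaces with tame normals.
If $c$ is small enough, Theorem~\ref{thm:face} applies to them and gives a face $\Phi$ of some dimension $d\ge q$.

On $\Phi$, the indicator of each of these halfspaces has degree at most $d-q$.
So every gate that reads $j_0$ has degree less than $d$ on $\Phi$.
The same holds for $w_0+\langle v_0,x\rangle$.
The other gates do not depend on the free variable $j_0$.
Therefore $\sum_{x\in\Phi}f(x)\prod_jx_j=0$, and $f$ does not compute parity.
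\end{proof}

The second application is to balancing sets.
Let $d\ge1$ be an integer.
Suppose that for every vertex $x$ there is $i\in[k]$ with $|\langle x,v_i\rangle|\le d$.
Alon, Bergmann, Coppersmith and Odlyzko~\cite{ABCO} showed that for $v_i\in\{\pm1\}^n$ and $d\le n$, the least possible $k$ is $\Theta(n/d)$.
Each of these planks is a union of $d$ planks of radius one.
So Theorem~\ref{thm:planks} gives $k\ge\frac{n}{20d}$ for all {\em real} vectors with $|v_{ij}|\ge1$.

\section{Finding the vertex}\label{sec:vertex}

For a vertex $x$ and a set $S$ of variables, $x^S$ is the vertex obtained by flipping the variables in $S$.
We write $x^j$ for $x^{\{j\}}$.
Consider $K$ planks in $\R^N$, written as $P_i=\{z:|p_i(z)|\le1\}$ with $p_i$ affine.
Define
\[ F(x)=\bigotimes_{i\in[K]}\big(1,p_i(x)\big)\in\R^{2^K}. \]
Every coordinate of $F$ has degree at most $K$, and $\|F(x)\|\ge1$ for all $x$.
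Let $\pi$ be the distribution on $\{\pm1\}^N$ with $\pi(x)$ proportional to $\|F(x)\|^2$.
Put
\[ \Delta(x,S)=\frac{\|F(x)-F(x^S)\|^2}{\|F(x)\|^2}. \]

\begin{claim}\label{clm:turn}
If $x\in P_i$ and $j$ is large in $P_i$, then $\Delta(x,\{j\})\ge\frac15$.
\end{claim}

\begin{proof}
Let $\theta$ be the angle between $F(x)$ and $F(x^j)$.
The distance from $F(x)$ to the line spanned by $F(x^j)$ is $\|F(x)\|\sin\theta$, so $\Delta(x,\{j\})\ge\sin^2\theta$.
Cosines multiply under tensor products.
So $\sin^2\theta$ is at least the squared sine of the angle in the $i$'th factor:
\[ \sin^2\theta\ge\frac{(a-b)^2}{(1+a^2)(1+b^2)},\qquad a=p_i(x),\quad b=p_i(x^j). \]
Here $|a|\le1$ and $d:=|a-b|\ge2$.
Thus $1+a^2\le2$ and $1+b^2\le1+(1+d)^2\le\frac52d^2$.
\end{proof}

In the other direction, expand $F(x)=\sum_{|T|\le K}\hat F(T)\prod_{j\in T}x_j$.
Let $T$ be a random set with probabilities proportional to $\|\hat F(T)\|^2$.
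By Parseval's identity, for every $S$,
\begin{equation}\label{eqn:parseval}
\E_{x\sim\pi}\,\Delta(x,S)=4\Pr_T\big[\,|T\cap S|\text{ is odd}\,\big].
\end{equation}

Let $J(x)$ be the set of variables that are large in some plank that contains $x$.
The next lemma implies Theorem~\ref{thm:planks}.

\begin{lemma}\label{lem:average}
$\E_{x\sim\pi}|J(x)|\le20K$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:turn}, we have $|J(x)|\le5\sum_j\Delta(x,\{j\})$.
By~\eqref{eqn:parseval}, the expectation of the right-hand side is $20\,\E|T|\le20K$.
\end{proof}

We also need a version for faces.
For $B\subseteq[N]$, denote by $[x,B]$ the face $\{x^S:S\subseteq B\}$.
Call the pair $(x,B)$ {\em calm} if $\Delta(x,S)\le\frac1{100}$ for all $S\subseteq B$.

\begin{lemma}\label{lem:calm}
Let $x\sim\pi$, and let $B$ be an independent uniformly random set of $Q$ variables.
Then $(x,B)$ is calm except with probability at most $100\cdot2^{Q+1}QK/N$.
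If $(x,B)$ is calm, then the following hold:
\begin{enumerate}
\item If a plank meets $[x,B]$, then no variable in $B$ is large in it.
\item $\pi(x)\le2\pi(x^B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of $S\subseteq B$ with $|T\cap S|$ odd is $2^{Q-1}$ if $T$ meets $B$, and zero otherwise.
By~\eqref{eqn:parseval},
\[ \E_{x,B}\sum_{S\subseteq B}\Delta(x,S)=2^{Q+1}\Pr[T\cap B\ne\emptyset]\le\frac{2^{Q+1}QK}{N}. \]
Markov's inequality gives the bound on the probability.

If $(x,B)$ is calm, then $\|F(w)\|\ge\frac9{10}\|F(x)\|$ for all $w\in[x,B]$.
This gives the second item.
In addition, for all $w\in[x,B]$ and $j\in B$,
\[ \|F(w)-F(w^j)\|\le\tfrac15\|F(x)\|\le\tfrac29\|F(w)\|. \]
Since $(\frac29)^2<\frac15$, Claim~\ref{clm:turn} gives the first item.
\end{proof}

\section{Finding the face}

In this section we prove Theorem~\ref{thm:face}.
Let $\ell_i(z)=\langle z,v_i\rangle-\mu_i$ define the $i$'th halfspace.
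We repeatedly use the following fact:
if $g_i$ changes along an edge in direction $j$, then $v_{ij}\ne0$ and $|\ell_i|\le2|v_{ij}|$ at both endpoints.

Set
\[ D=A+q,\qquad m=4A,\qquad Q=2^{D+2}m+q,\qquad t=\lfloor n/A\rfloor. \]
Constants in $O(\cdot)$ depend only on $A$ and $q$.
The face is built in three phases.
We choose some of its directions, then a family of planks, and then its location and its other directions.

\subsection{Phase I}
Choose a uniformly random set $C_0$ of $D$ variables.
For $i\in[k]$, let $C_i\subset C_0$ consist of the $q$ variables of $C_0$ that come last in the ranking of $v_i$.
Let $\rho_i$ be the least rank of a variable in $C_i$, and let $a_i$ be the absolute value of that entry.
Thus $|v_{ij}|\le a_i$ for all $j\in C_i$.

Let $L_i$ be the set of crowded scales that are occupied by the entries of $v_i$ with rank in $[\rho_i,t]$; there are none if $\rho_i>t$.
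If $a_i\ne0$, add the scale of $a_i$ to $L_i$.

\begin{claim}\label{clm:lists}
There is a choice of $C_0$ so that $\sum_i|L_i|\le O(k)$.
\end{claim}

\begin{proof}
By tameness, $|L_i|\le1+(n/\rho_i)^A$.
If $\rho_i\le s$, then $A+1$ variables of $C_0$ have rank at most $s$.
Hence, for every $\lambda\ge1$,
\[ \Pr[n/\rho_i\ge\lambda]\le\binom{D}{A+1}\lambda^{-A-1}. \]
Integrating, $\E(n/\rho_i)^A\le1+A\binom D{A+1}$.
Now sum over $i$.
\end{proof}

Fix such a set $C_0$.
Put $C=C_0\cup\{j_0\}$ and $R=[n]\setminus C$.

\subsection{Phase II}
For $y\in\{\pm1\}^C$, let $\ell_{i,y}$ and $g_{i,y}$ be the functions of the variables in $R$ that are obtained by substituting $y$.
For every $i$ and $y$, take the following planks in $\R^R$.
\begin{description}
\item[Floor planks]
Let $u_i$ be the absolute value of the entry of rank $t$ in $v_i$.
If $u_i>0$, write $\{|\ell_{i,y}|\le(2Q+2)u_i\}$ as a union of $2Q+2$ parallel planks of radius $u_i$.
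\item[Scale planks]
For each $e\in L_i$, write $\{|\ell_{i,y}|\le4\cdot2^e\}$ as a union of four parallel planks of radius $2^e$.
\end{description}
By Claim~\ref{clm:lists}, the total number of planks is $K\le O(k)\le O(cn)$.
Let $\pi$ be the distribution on $\{\pm1\}^R$ that Section~\ref{sec:vertex} attaches to them.

\subsection{Phase III}
Choose $x\sim\pi$ and an independent uniformly random set $B\subset R$ of size $Q$.
The face is
\[ \Phi=\{\pm1\}^C\times[x,B]. \]

Most scales that are not crowded have no planks.
They are handled by the randomness in $B$.
Call a variable $j$ {\em rare} for $i$ if $v_{ij}\ne0$ and its scale is not crowded in $v_i$.
Call a pair $(z,B)$ {\em unlucky} if there are $i$, $y$ and sets $I\subseteq S\subseteq B$ so that $I$ consists of $m$ variables that are rare for $i$, and
\begin{equation}\label{eqn:unlucky}
|\ell_{i,y}(z^S)|\le2\min_{j\in I}|v_{ij}|.
\end{equation}
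The following lemma is proved in Section~\ref{sec:rare}.

\begin{lemma}\label{lem:rare}
For every fixed $z\in\{\pm1\}^R$, we have $\Pr_B[(z,B)\text{ is unlucky}]\le O(1/n)$.
\end{lemma}

\begin{claim}\label{clm:choice}
If $c$ is small and $n$ is large, there are $x$ and $B$ so that the following hold:
\begin{enumerate}
\item\label{itm:calm} The pair $(x,B)$ is calm.
\item\label{itm:floor} The vertex $x$ lies in no floor plank.
\item\label{itm:lucky} Neither $(x,B)$ nor $(x^B,B)$ is unlucky.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:calm}, item~\eqref{itm:calm} fails with probability $O(c)$.
Every floor plank has at least $t-|C|$ large variables.
By Lemma~\ref{lem:average}, item~\eqref{itm:floor} fails with probability at most $20K/(t-|C|)\le O(c)$.

By Lemma~\ref{lem:rare}, the pair $(x,B)$ is unlucky with probability $O(1/n)$.
The vertex $x^B$ is not independent of $B$, so for it we use the second item of Lemma~\ref{lem:calm}.
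The probability that $(x,B)$ is calm and $(x^B,B)$ is unlucky is at most
\[ \E_B\sum_x2\pi(x^B)\,\mathbf 1[(x^B,B)\text{ is unlucky}]
=2\sum_z\pi(z)\Pr_B[(z,B)\text{ is unlucky}]. \]
This is $O(1/n)$ as well.
The total failure probability is less than one.
\end{proof}

Fix such $x$ and $B$, and fix $i\in[k]$.
It remains to show that the restriction of $g_i$ to $\Phi$ is independent of at least $q$ variables.
Call a variable in $C\cup B$ {\em relevant} if this restriction depends on it.

\begin{claim}\label{clm:small}
Every relevant variable $j$ satisfies $|v_{ij}|>u_i$.
\end{claim}

\begin{proof}
This is clear if $u_i=0$.
Let $u_i>0$, and suppose that $j$ is relevant and $|v_{ij}|\le u_i$.
Then $|\ell_{i,y}(w)|\le2u_i$ for some $y$ and some $w\in[x,B]$.
So one of the floor planks of $\ell_{i,y}$ meets $[x,B]$.
By Lemma~\ref{lem:calm}, all entries of $v_i$ in $B$ are smaller than $u_i$ in absolute value.
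It follows that $|\ell_{i,y}(x)|\le(2+2Q)u_i$, contrary to item~\eqref{itm:floor}.
\end{proof}

\begin{claim}\label{clm:few}
At most $Q-q$ variables in $B$ are both relevant and rare.
\end{claim}

\begin{proof}
There are at most $2^{D+1}$ choices of $y$, and $2^{D+1}\cdot2m=Q-q$.
So it suffices to show that no $g_{i,y}$ depends on $2m$ rare variables on the face $[x,B]$.

Suppose that it depends on all variables in a set $W$ of $2m$ rare variables.
Take $j\in W$ with the least $|v_{ij}|$, and an edge in direction $j$ along which $g_{i,y}$ changes.
An endpoint $w$ of this edge satisfies $|\ell_{i,y}(w)|\le2|v_{ij}|$.
Write
\[ w=x^S=(x^B)^{B\setminus S}. \]
One of $S$ and $B\setminus S$ contains $m$ variables of $W$.
So $(x,B)$ or $(x^B,B)$ is unlucky, contrary to item~\eqref{itm:lucky}.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:face}.
If none of the $q$ variables in $C_i$ is relevant, we are done.

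Otherwise $a_i>0$, and $|\ell_i|\le2a_i$ at some vertex of $\Phi$.
Let $e\in L_i$ be the scale of $a_i$.
Since $2a_i<4\cdot2^e$, one of the scale planks of $i$ with radius $2^e$ meets $[x,B]$.
By Lemma~\ref{lem:calm},
\[ |v_{ij}|<2^e\le a_i\qquad\text{for all }j\in B. \]
Together with Claim~\ref{clm:small}, this shows that every relevant $j\in B$ has rank in $[\rho_i,t]$.

Let $j\in B$ be relevant, and suppose that its scale $e'$ is crowded.
Then $e'\in L_i$.
At some vertex of $\Phi$ we have $|\ell_i|\le2|v_{ij}|<4\cdot2^{e'}$.
So one of the scale planks of $i$ with radius $2^{e'}$ meets $[x,B]$.
The variable $j$ is large in this plank, which contradicts Lemma~\ref{lem:calm}.

All relevant variables in $B$ are therefore rare.
By Claim~\ref{clm:few}, at least $q$ variables in $B$ are not relevant.
\qed

\section{Rare scales}\label{sec:rare}

It remains to prove Lemma~\ref{lem:rare}.
The reason it holds is that a sum can be as small as its smallest term only if the larger terms cancel.
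Each cancellation confines a random variable to a bounded number of scales.

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
There are $O(n)$ pairs $(i,y)$.
Fix one of them, and write $\ell=\ell_{i,y}$ and $v=v_i$.
We show that it makes $(z,B)$ unlucky with probability $O(n^{-2})$.

View $B$ as a random sequence of $Q$ distinct variables.
At the cost of a constant factor in a union bound, fix the positions of $S$ and of $I$ in this sequence, and fix an order on the positions of $I$.
Let $j_1,\ldots,j_m$ be the variables of $I$ in this order, and put $b_r=|v_{j_r}|$.
We need to bound the probability of the event $\mathcal E$ that $j_1,\ldots,j_m$ are rare, that $b_1\ge\cdots\ge b_m$, and that~\eqref{eqn:unlucky} holds.

Reveal the variables in $B\setminus I$ first, and then $j_1,\ldots,j_m$ one at a time.
The number
\[ \beta_r=\ell\big(z^{(S\setminus I)\cup\{j_1,\ldots,j_{r-1}\}}\big) \]
is known before $j_r$ is revealed.
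Call step $r$ {\em forced} if $j_r$ is rare and at least one of the following holds:
\[ \frac{|\beta_r|}{3}\le b_r\le|\beta_r|,
\qquad\text{or}\qquad
r>1\ \text{ and }\ \frac{b_{r-1}}{2m}\le b_r\le b_{r-1}. \]
These two intervals are determined by the past, and they meet $O(1)$ scales.
So at most $O(n^{1-1/A})$ choices of $j_r$ make the step forced.
Conditioned on the past, step $r$ is thus forced with probability $O(n^{-1/A})$.

Assume that $\mathcal E$ holds, and let $r<m$.
Then
\[ |\beta_{r+1}|\le|\ell(z^S)|+2\sum_{s>r}b_s\le2m\,b_{r+1}. \]
If $b_{r+1}\ge b_r/(2m)$, then step $r+1$ is forced.
Otherwise $|\beta_{r+1}|<b_r$.
Since $|\beta_{r+1}-\beta_r|=2b_r$, this gives $b_r<|\beta_r|<3b_r$, and step $r$ is forced.

So $\mathcal E$ implies that at least $m/2=2A$ steps are forced.
A union bound over the choice of these steps gives
\[ \Pr[\mathcal E]\le\binom{m}{2A}\,O(n^{-1/A})^{2A}\le O(n^{-2}). \qedhere \]
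\end{proof}

\end{document}
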